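\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
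\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{problem}{Problem}

\title{Compatible Fundamental Matrices in Any Number of Views}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duff, Korotynskiy, Leykin and Pajdla computed the multidegree and vanishing ideal of the variety of compatible triples of fundamental matrices. We extend their theorem to consistently scaled fundamental matrices of any number $n$ of cameras. The ideal is generated by $7\times7$ minors and six families of Pfaffians. We count its minimal generators in each degree and give a closed formula for its multidegree. When each matrix may be rescaled independently, which makes no difference for $n=3$, we show that no uniform list of equations exists. Even set-theoretic equations must then include one of degree at least $2^{n-18}$ that involves at least $n-16$ cameras. The proofs do not use a computer.
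\end{abstract}
\maketitle

\section{Introduction}

The relative position of two pinhole cameras is recorded by a $3\times 3$ \emph{fundamental matrix}~\cite{HZ}. An arrangement of $n\ge3$ cameras has $\binom n2$ of them, and one would like to know all the algebraic relations among these matrices. For $n=3$ the relations were determined in~\cite{DKLP}. This paper treats arbitrary $n\ge 3$.

Write the $i$-th camera as $H_i^{-1}(I\mid -c_i)$, where $H_i\in\GL_3(\CC)$ and $c_i\in\CC^3$ is the center. Let $[c]_\times$ be the matrix of the cross product with $c$. The fundamental matrices are
\begin{equation}\label{eq:param}
F_{ij}=H_i^T[c_j-c_i]_\times H_j,\qquad 1\le i<j\le n.
\end{equation}

\begin{definition}
The \emph{$n$-view variety} $X_n$ is the closure of the set of tuples~\eqref{eq:param} in $(\CC^{3\times3})^{\binom n2}$. The \emph{viewing graph variety} $Y_n$ of the complete graph is the closure of the set of their classes in $(\PP^8)^{\binom n2}$.
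\end{definition}

We do not normalize the $H_i$, and rescaling them multiplies $F_{ij}$ by $\lambda_i\lambda_j$. For $n=3$ these three factors are arbitrary. Hence $X_3$ is the affine cone over $Y_3$, which is the variety $Y_{\mathcal F}$ of~\cite{DKLP}, and both $X_n$ and $Y_n$ generalize it. For every $n$, the ideal $\calI(Y_n)$ is spanned by those elements of $\calI(X_n)$ that are homogeneous in each $F_{ij}$.

Let $F=(f_{pq})$ be the symmetric $3n\times3n$ matrix with blocks $F_{ij}$ and zero diagonal blocks. For a word $w$ of even length in the letters $1,\dots,3n$, let $\Pf(w)$ be the Pfaffian of the skew-symmetric matrix whose $(p,q)$ entry is $f_{w_pw_q}$ for $p<q$. Put $B_i=(3i-2,3i-1,3i)$. Our equations are
\begin{equation}\label{eq:pf}
\Pf(B_i,\alpha,B_j,\beta)=0,\qquad i<j,
\end{equation}
where $\alpha,\beta$ are words of even length with $|\alpha|+|\beta|\le6$. We call $(|\alpha|,|\beta|)$ the \emph{shape} of~\eqref{eq:pf}, and set
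\[
\Sigma=\{(0,0),\,(2,0),\,(4,0),\,(2,2),\,(6,0),\,(4,2)\}.
\]
To count generators, let $\{\phi\}_{k,l}$ be the coefficient of $s^kt^l$ in $(1-t/s)\phi$, and put
\begin{gather*}
g=1+3(s+t)+3(s^2+t^2)+9st+8st(s+t)+6s^2t^2,\\
h=(1+s)^3(1+t)^3-g,\\
N_{k,l}=\tbinom n2\{g^{n-2}\}_{k,l},\qquad N=\{g^n+nhg^{n-1}\}_{7,7}.
\end{gather*}

\begin{theorem}\label{thm:ideal}
Let $n\ge3$. The ideal $\calI(X_n)$ is generated by the $7\times7$ minors of $F$ and the Pfaffians~\eqref{eq:pf} with shape in $\Sigma$ in which $\alpha,\beta$ avoid $B_i\cup B_j$. Its minimal generators are counted as follows.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
&(cubics)&(quartics)&(quintics)&(sextics)&(septics)\\ \hline
shapes&$(0,0)$&$(2,0)$&$(4,0),(2,2)$&$(6,0),(4,2)$&minors\\
number&$N_{0,0}$&$N_{2,0}$&$N_{4,0}+N_{2,2}$&$N_{6,0}+N_{4,2}$&$N+N_{6,2}+N_{4,4}$\\ \hline
$n=3$&3&9&18&0&108\\
$n=4$&6&90&684&600&98256\\ \hline
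\end{tabular}
\end{center}
The variety $X_n$ has dimension $12n-15$. For the grading $\deg F_{ij}=\ee_i+\ee_j\in\ZZ^n$, its multidegree is the polynomial given, for $x_1,\dots,x_n>0$, by
\begin{equation}\label{eq:mdeg}
\calC_n=2^{5n-2}\prod_i x_i^3\prod_{i<j}(x_i+x_j)^9\sum_{k=0}^{\lfloor n/2\rfloor}(-1)^ke_{n-2k}(x_1^3,\dots,x_n^3)\det(M_{k+a+b})_{a,b=0}^2 .
\end{equation}
Here $e_r$ is the elementary symmetric polynomial and
\[
M_r=\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\theta^{2r}\,d\theta}{\prod_i(x_i^2+\theta^2)^{3}}.
\]
\end{theorem}

\begin{remark}
The row $n=3$ agrees with the Macaulay2 computation in~\cite[Theorem~1]{DKLP}. As a check on~\eqref{eq:mdeg}, take $x=(1,1,1)$. Then $2^{16}(M_0,\dots,M_5)=(6435,429,99,45,35,45)$, which gives $\deg X_3=2^{-6}\calC_3=324$. This is the sum $3\cdot9+6\cdot36+81$ of the multidegrees found there.
\end{remark}

Problem~1 of~\cite{DKLP} asks for set-theoretic equations of viewing graph varieties, and it is suggested there that the known three-view and four-view polynomials may suffice. Our second result rules this out, together with every other fixed list of polynomials.

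\begin{theorem}\label{thm:lower}
Let $n\ge18$. Every set of multihomogeneous polynomials with common zero locus $Y_n$ contains a polynomial that has degree at least $2^{n-18}$ in a single matrix $F_{ij}$ and involves at least $n-16$ of the views.
\end{theorem}

\begin{remark}
The exponent is correct up to a factor $O(\log n)$. In its Segre embedding, $Y_n$ is parametrized by polynomials of degree $3\binom n2$ in $12n$ variables, so it has degree $2^{O(n\log n)}$. A projective variety is cut out set-theoretically by forms whose degree is at most its own. We do not give explicit equations for $Y_n$ when $n\ge4$.
\end{remark}

\subsection{Outline}
Section~\ref{sec:fund} interprets $F$ as a Gram matrix and collects the invariant theory we need. Section~\ref{sec:pf} studies the Pfaffians and relates them to known constraints. The two theorems are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:open} lists questions that remain.

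\subsection{Previous work}
The closest result is~\cite[Theorem~1]{DKLP}, the case $n=3$ of Theorem~\ref{thm:ideal}. That paper also uses highest weight vectors to search for equations. For general $n$, Sengupta et al.~\cite{Sen} showed that $F$ has rank at most six, and noted that their rank conditions admit spurious solutions. Kasten et al.~\cite{Kas} characterized the matrices $F$ of real non-collinear cameras by ranks and signs of eigenvalues. Br\aa telund and Rydell~\cite{BR} proved that rank-two matrices, given up to scale, come from actual cameras as soon as they do so on every four views; see also~\cite{CR}. None of these three characterizations gives a vanishing ideal, and Theorem~\ref{thm:lower} shows that the last does not pass to the closure.

El Maazouz, Sturmfels and Sverrisd\'ottir~\cite{ESS} studied symmetric matrices of rank at most $r$ with zero diagonal blocks of size $k$. They proved that the minors generate a prime ideal when $r>2k$. Cameras give the reducible boundary case $k=3$, $r=6$, and Theorem~\ref{thm:ideal} finds the prime ideal of one component. The doubling step in the proof of Theorem~\ref{thm:lower} is modelled on Henneberg constructions in rigidity theory; compare~\cite{BS}.

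\section{Fundamentals}\label{sec:fund}

Equip $W=\CC^6$ with the form $\ip vw=v^TQw$, where $Q=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$, and let $\OO\supset\SO$ be its orthogonal groups. Then~\eqref{eq:param} reads
\begin{equation}\label{eq:gram}
F_{ij}=A_i^TQA_j,\qquad A_i=\begin{pmatrix}H_i\\ [c_i]_\times H_i\end{pmatrix},\qquad A_i^TQA_i=0 .
\end{equation}
So $F$ is the Gram matrix of $3n$ vectors. The columns of $A_i$ are the Pl\"ucker coordinates of three lines through $c_i$.

The maximal isotropic subspaces of $W$ form two families, each a $\PP^3$, and reflections exchange them. Let $\calZ^\pm\subset W^3$ be the set of triples contained in a member of the corresponding family. Both are irreducible of dimension $12$, and we choose signs so that the matrices $A_i$ above are dense in $\calZ^+$. Thus $X_n$ is the closed image of $(\calZ^+)^n$. Under $\SO$ we have $\Lambda^3W=\Lambda^+\oplus\Lambda^-$. The wedge product $\omega=\omega^++\omega^-$ of a triple in $\calZ^\pm$ lies in $\Lambda^\pm$. For the double cover $\SL_4$ of $\SO$, we have $W=\Lambda^2\CC^4$, and $\Lambda^+,\Lambda^-$ are $S^2\CC^4$ and its dual.

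For a vector space $U$, let $U_{k,l}$ be the Schur module whose diagram has two \emph{columns}, of lengths $k\ge l\ge0$. By the dual Cauchy formula, it is the multiplicity space of the $\GL_2$-module of highest weight $(k,l)$ in $\Lambda(U\otimes\CC^2)$. We view $\Sym(U\otimes W)$ as the coordinate ring of $W^{\dim U}$ and use two classical facts~\cite{GW,KV}.

\begin{enumerate}
\item[(I1)] The ring $\Sym(U\otimes W)^\OO$ is the polynomial ring $\Sym(S^2U)$ of Gram entries modulo the $7\times7$ minors. These minors span
\[
\calM(U)\cong U_{7,7}=\Lambda^{14}(U\otimes\CC^2)^{\SL_2}.
\]
\item[(I2)] Modulo the Gram entries, $\Sym(U\otimes W)$ is $\bigoplus_\lambda S_\lambda U\otimes W_{[\lambda]}$. Here $\lambda$ runs over the diagrams with at most six boxes in the first two columns, and the $W_{[\lambda]}$ are the distinct irreducible $\OO$-modules. By Nakayama's lemma, the module of covariants $(W_{[\lambda]}\otimes\Sym(U\otimes W))^\OO$ is therefore generated over the invariants by one copy of $S_\lambda U$.
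\end{enumerate}
We write $[k,l]$ for $W_{[\lambda]}$ when $\lambda$ has column lengths $k,l$.

Let $\calB=\CC[W^3]/\langle A^TQA\rangle$. By (I2), its $\GL_3\times\SO$-constituents have highest weights $(\lambda;\lambda_1,\lambda_2,\pm\lambda_3)$, each occurring once. Write $\calB=\calB^0\oplus\calB^+\oplus\calB^-$ according to the sign of the last entry. We label weights so that the coordinates of $\omega^\pm$ lie in $\calB^\pm$.

\begin{lemma}\label{lem:one}
The subspace $\calB^\pm$ is the ideal generated by the coordinates of $\omega^\pm$, and it is the vanishing ideal of $\calZ^\mp$.
\end{lemma}
\begin{proof}
Let $\delta_1,\delta_2,\delta_\pm$ be the highest weight vectors among the minors of $A$ of sizes $1,2,3$, with $\delta_\pm$ a coordinate of $\omega^\pm$. The product $\delta_1^{\lambda_1-\lambda_2}\delta_2^{\lambda_2-\lambda_3}\delta_\pm^{\lambda_3}$ is nonzero on the irreducible variety $\calZ^\pm$. So these products are all the highest weight vectors of $\calB$. It follows that $\calI(\calZ^\mp)\subset\calB^\pm\subset\langle\omega^\pm\rangle\subset\calI(\calZ^\mp)$.
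\end{proof}

Let $V=V_1\oplus\dots\oplus V_n$, where $V_i=\CC^3$ has the letters of $B_i$ as a basis. The polynomial ring $R=\CC[F]$ is the quotient of $\Sym(S^2V)$ by the diagonal blocks $S^2V_i$. The next argument follows~\cite[\S2]{ESS}.

\begin{proposition}\label{prop:dim}
We have $\dim X_n=12n-15$, and the map $\calM(V)\to R$ is injective.
\end{proposition}
\begin{proof}
For any choice of signs, a general point of $\calZ^\pm\times\dots\times\calZ^\pm$ spans $W$, because $n\ge3$. The tuples with the same Gram matrix then form a free $\OO$-orbit. So each of these products has an image of dimension $12n-15$. The ring $\Sym(S^2V)/\langle\calM(V)\rangle$ is Cohen--Macaulay of dimension $18n-15$~\cite{Kutz}. The $6n$ entries of the diagonal blocks are thus a regular sequence on it, and setting them to zero preserves the number of minimal generators of the ideal.
\end{proof}

A \emph{type} is an $n$-tuple of partitions $(\lambda^1,\dots,\lambda^n)$, labelling an irreducible module for $\prod\GL(V_i)$. An index $i$ is \emph{tall} in a type if $\lambda^i$ has three rows. By Pieri's rule, a tall index stays tall under multiplication in $R$.

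We will treat a few cameras separately and replace the others by unconstrained \emph{auxiliary vectors}, indexed by a space $U$ of large dimension. For $L\subset[n]$ put $V_L=\bigoplus_{i\in L}V_i$. Let $R_L(U)$ be the quotient of $\Sym(S^2(V_L\oplus U))$ by the blocks $S^2V_i$ with $i\in L$. The \emph{determinant part} of a module is the subspace on which each $\GL(V_i)$, $i\in L$, acts by the determinant. Let $D_L(U)$ be the determinant part of $R_L(U)$. Any linear map $U\to V$ induces a \emph{substitution} $R_L(U)\to R$.

\begin{lemma}\label{lem:sub}
Let $\Gamma$ be a Schur functor. The part of $\Gamma(V)$ in which all indices of $L$ are tall is spanned by substitutions of the determinant part of $\Gamma(V_L\oplus U)$.
\end{lemma}
\begin{proof}
It suffices to treat a tensor power, of which $\Gamma$ is a summand. An isotypic component of $V_i^{\otimes d}$ with three rows is spanned by tensors that are alternating in some three slots. Keep these slots for each $i\in L$, and fill all other slots with auxiliary vectors.
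\end{proof}

\section{New Pfaffian Constraints}\label{sec:pf}

The polynomial $\Pf(w)$ is a sum over perfect matchings of the positions of $w$, signed by the parity of the number of crossings. Hence it is invariant under cyclic shifts of $w$, and
\begin{equation}\label{eq:swap}
\Pf(w,p,q,w')+\Pf(w,q,p,w')=2f_{pq}\Pf(w,w').
\end{equation}
By multilinearity we allow arbitrary vectors as letters of $\alpha$ and $\beta$ in~\eqref{eq:pf}.

\subsection{Geometric interpretation}
The Clifford algebra of $W$, with relations $vw+wv=2\ip vw$, acts on the spinors $\mathbb S^+\oplus\mathbb S^-$. The classical trace formula~\cite{CF} says that $\frac18\tr(w_1\cdots w_{2r})$ is the Pfaffian of $(\ip{w_p}{w_q})_{p<q}$.

\begin{lemma}\label{lem:vanish}
If $A_i,A_j\in\calZ^+$, then~\eqref{eq:pf} holds for all even words $\alpha,\beta$ of vectors in $W$.
\end{lemma}
\begin{proof}
We may assume that $A_i$ has rank three. Realize the spinors as $\Lambda(\im A_i)$, with the columns of $A_i$ acting by wedge product. Their product $\omega_i$ has a line as its image. This line lies in the half-spin module attached to the family, say $\mathbb S^+$. Since $\omega_i$ is odd, it must kill $\mathbb S^+$. The same holds for $\omega_j$. An even product $\alpha$ preserves $\mathbb S^+$, so $\omega_i\alpha\omega_j=0$. Multiply by $\beta$ and take the trace.
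\end{proof}

Here $\PP(\mathbb S^+)$ is the world $\PP^3$, and the image of $\omega_i$ is the center $c_i$. The Pfaffians exclude mixtures of the two families, in which one ``camera'' is a bundle of lines through a point and another is the set of lines in a plane.

\subsection{Two cameras and auxiliary vectors}
Fix $i<j$. Put $D=D_{\{i,j\}}(U)$, which is a module over $T=\Sym(S^2U)$. Let $T_+\subset T$ be the irrelevant ideal, and let
\[
\Lambda^{\rm mix}=(\Lambda^+\otimes\Lambda^-)\oplus(\Lambda^-\otimes\Lambda^+).
\]

\begin{proposition}\label{prop:two}
The $T$-module $D$ is free on subspaces $G_{k,l}\cong U_{k,l}$, one for each of the ten pairs $k\ge l\ge 0$ with $k+l\in\{0,2,4,6\}$. They have the following properties.
\begin{enumerate}
\item[(a)] Modulo the minors, $D^\Sigma:=\bigoplus_{(k,l)\in\Sigma}T\,G_{k,l}$ is $(\Lambda^{\rm mix}\otimes\Sym(U\otimes W))^\OO$.
\item[(b)] All Pfaffians~\eqref{eq:pf} with $\alpha,\beta$ in $U$ lie in $D^\Sigma$, and those with shape in $\Sigma$ generate it.
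\item[(c)] The determinant part of $\calM(V_i\oplus V_j\oplus U)$ is $U_{7,1}\oplus U_{6,2}\oplus U_{5,3}\oplus U_{4,4}$. Its summand $U_{k+1,l+1}$ lies in $T\,G_{k,l}$.
\end{enumerate}
\end{proposition}
\begin{proof}
A monomial occurring in $D$ pairs $r$ letters of each block with auxiliary vectors, and pairs the other $3-r$ letters of $B_i$ with those of $B_j$. Therefore
\[
D\cong T\otimes\bigoplus_{r=0}^3\Lambda^rU\otimes\Lambda^rU= T\otimes\bigoplus U_{k,l},
\]
where the last sum is over the ten pairs. By (I1), $D$ modulo the minors is $(\Lambda^3W\otimes\Lambda^3W\otimes\Sym(U\otimes W))^\OO$. By Pieri's rule for $\SL_4$, the constituents of $\Lambda^+\otimes\Lambda^-$ have dimensions $1,15,84$, and those of $\Lambda^+\otimes\Lambda^+$ have dimensions $20,45,35$. Inducing them from $\SO$ to $\OO$ gives
\begin{gather*}
\Lambda^{\rm mix}=[0,0]\oplus[6,0]\oplus[2,0]\oplus[4,0]\oplus[2,2]\oplus[4,2],\\
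(\Lambda^+)^{\otimes2}\oplus(\Lambda^-)^{\otimes2}=[1,1]\oplus[5,1]\oplus[3,1]\oplus[3,3].
\end{gather*}
By (I2), the covariants of $[k,l]$ are generated by a copy of $U_{k,l}$. It has degree $3+(k+l)/2\le6$ in the Gram entries, so it lifts uniquely to a subspace $G_{k,l}\subset D$. These lifts generate $D$, because $D$ is generated in degrees at most six. Comparing ranks shows that they do so freely. This proves (a).

For (b), Lemma~\ref{lem:vanish} shows that a Pfaffian has no component along $(\Lambda^+)^{\otimes2}$. By $\OO$-invariance it has none along $(\Lambda^-)^{\otimes2}$. Its degree is at most six, so it lies in $D^\Sigma$. Generation may be checked modulo $T_+$, where $D^\Sigma$ becomes $\bigoplus_\Sigma U_{k,l}$. Take independent letters. Then $\Pf(B_i,\alpha,B_j)$ is nonzero and alternating in $\alpha$, so it generates $U_{|\alpha|,0}$ under $\GL(U)$.

Now let $|\beta|=2$ and $|\alpha|\in\{2,4\}$. The polynomials $\Pf(B_i,\alpha,B_j,\beta)$ and $\Pf(B_i,\alpha,\beta,B_j)$ have the same monomials. The signs of a monomial differ exactly when just one letter of $\beta$ is matched into $B_j$. Both cases occur modulo $T_+$, so the two polynomials are not proportional. The multilinear part of $U_{|\alpha|+2,0}$ is a line, so the first polynomial has a nonzero component in $U_{|\alpha|,2}$.

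For (c), abbreviate $S^d\CC^2$ to $S^d$. The determinant part of $\Lambda(V_i\otimes\CC^2)$ is $S^3$. By (I1), the space in question is
\begin{equation}\label{eq:minorpart}
\bigl(S^3\otimes S^3\otimes\Lambda^8(U\otimes\CC^2)\bigr)^{\SL_2}.
\end{equation}
The summands $S^6,S^4,S^2,S^0$ of $S^3\otimes S^3$ give $U_{7,1},U_{6,2},U_{5,3},U_{4,4}$.

Let $k+l=6$. By Pieri's rule, $S^2U\cdot G_{k,l}$ contains a copy of $U_{k+1,l+1}$. The multiplicity of this module among the covariants of $[k,l]$ equals the multiplicity of $[k,l]$ in the Schur module $W_{k+1,l+1}$. The latter is zero or is isomorphic to $W_{5-l,5-k}\subset W^{\otimes4}$, so it does not contain $[k,l]$. Our copy therefore vanishes modulo the minors, and it must be the unique copy in~\eqref{eq:minorpart}.
\end{proof}

\subsection{Comparing the Pfaffians with previously known constraints}
Shape $(0,0)$ gives $\det F_{ij}$. Modulo this cubic, shape $(2,0)$ gives the entries of
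\[
F_{pi}\adj(F_{ji})F_{jq}-F_{pj}\adj(F_{ij})F_{iq}.
\]
For $p=q$ these are the quartics discovered in~\cite{DKLP}, and for $p\ne q$ they involve four views. When $n=3$, shape $(2,2)$ takes the place of the quintics that come from the triangulation conditions of~\cite[\S15.4]{HZ}. The shapes $(4,0)$, $(6,0)$ and $(4,2)$ contribute no generators for three views.

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Generators}
In $R$ or $R_L(U)$, let $\mm$ be the irrelevant ideal. Let $P_{ij}$ be generated by all Pfaffians~\eqref{eq:pf} for the pair $i,j$, and put $P=\sum P_{ij}$. Substitutions preserve these ideals.

\begin{proposition}\label{prop:gen}
The polynomials in Theorem~\ref{thm:ideal} generate $\calI(X_n)$.
\end{proposition}
\begin{proof}
They vanish on $X_n$ by~\eqref{eq:gram} and Lemma~\ref{lem:vanish}. By (I1) and reductivity, $R$ modulo the minors is $(\calB^{\otimes n})^\OO$. An invariant that vanishes on $(\calZ^+)^n$ also vanishes on $(\calZ^-)^n$. Expand it along the $3^n$ summands of $(\calB^0\oplus\calB^+\oplus\calB^-)^{\otimes n}$. By Lemma~\ref{lem:one}, each nonzero term has both a factor $\calB^+$ and a factor $\calB^-$.

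The invariant therefore lies in $\sum_{i<j}J_{ij}$, where $J_{ij}$ is the $\OO$-stable ideal generated by the coordinates of $\omega_i^+\otimes\omega_j^-$ and $\omega_i^-\otimes\omega_j^+$. By reductivity it lies in $\sum J_{ij}^\OO$, and $J_{ij}^\OO$ is the image of $(\Lambda^{\rm mix}\otimes\Sym(V\otimes W))^\OO$. By Proposition~\ref{prop:two}(a) and (b), this image is generated by Pfaffians with shape in $\Sigma$.

Suppose finally that a letter of $\alpha$ or $\beta$ belongs to $B_i$ or $B_j$. Use~\eqref{eq:swap} to move it within its word until it is cyclically adjacent to that block. The correction terms lie in $\mm P_{ij}$. The remaining Pfaffian is alternating in four letters from one block, so it is zero. By Nakayama's lemma such generators can be omitted.
\end{proof}

\subsection{Minimal generators}
The next two lemmas find all redundancies.

\begin{lemma}\label{lem:minors}
(a) If $i\neq j$ are tall in a type and $|\lambda^i|>3$, then the part of $\calM(V)$ of this type lies in $P$.

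(b) For $L=\{1,2,3\}$, the image in $R_L(U)/P$ of the determinant part of $\calM(V_L\oplus U)$ is a quotient of $U_{4,1}$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:two}(b) and (c), the part of~\eqref{eq:minorpart} coming from the symmetric square $\Sym^2(S^3)=S^6\oplus S^2$ lies in $P$.

(a) The part of~\eqref{eq:minorpart} that is multilinear in eight auxiliary vectors is $(S^3\otimes S^3\otimes(\CC^2)^{\otimes8})^{\SL_2}$. By Lemma~\ref{lem:sub}, the given type is spanned by substitutions of such elements in which the first auxiliary vector goes into $V_i$. Since $\Lambda^4V_i=0$, these substitutions factor through the contraction $S^3\otimes\CC^2\to S^2$ on the first copy of $S^3$. Taking invariants is exact, so it suffices that
\[
\Sym^2(S^3)\otimes\CC^2\longrightarrow S^2\otimes S^3
\]
is onto. For independent $p,q\in\CC^2$, contracting $p^3\otimes q^3+q^3\otimes p^3$ with $q$ gives a nonzero multiple of $p^2\otimes q^3$. These tensors span.

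(b) This determinant part is $((S^3)^{\otimes3}\otimes\Lambda^5(U\otimes\CC^2))^{\SL_2}$. Tensors that are symmetric in two copies of $S^3$ lie in $P$. The quotient of $(S^3)^{\otimes3}$ by them is $\Lambda^3(S^3)\cong S^3$, which selects $U_{4,1}$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $(k,l)$ be one of $(1,0),(3,0),(2,1),(4,1)$. Every copy of $U_{k,l}$ in $D_{\{1,2,3\}}(U)$ that vanishes on $(\calZ^+)^3\times W^{\dim U}$ lies in $\mm P$.
\end{lemma}
\begin{proof}
By (I1) and Frobenius reciprocity, the restriction of $D_{\{1,2,3\}}(U)$ to this variety contains $U_{k,l}$ with multiplicity $\dim((S^2\CC^4)^{\otimes3}\otimes W_{k,l})^{\SL_4}$. Label $\SL_4$-modules by partitions of six. Then
\[
W_{3,0}=(222)\oplus(3111),\quad W_{2,1}=(321)\oplus(2211),\quad W_{4,1}=(321)\oplus W_{3,0},
\]
and $W_{1,0}=(2211)$. The module $(S^2\CC^4)^{\otimes3}$ contains $(222)$ once, $(321)$ twice, and nothing with four rows. So the four multiplicities are $0,1,2,3$, in the order of the statement. It suffices to show that the multiplicities modulo $\mm P$ are no larger.

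\emph{A commutative model.} We transpose our polynomial functors, that is, we evaluate them on odd vector spaces; see~\cite{SS}. Concretely, a multilinear polynomial that is alternating in $w_1,\dots,w_d$ is recorded as a polynomial of degree $d$ in the single vector $\sum\theta_pw_p$, where the $\theta_p$ anticommute. Pairings of such vectors are skew-symmetric and commute with one another. We use $\chi_1,\chi_2,\chi_3$ for the three blocks and $\psi,\psi'$ for $U$. Set
\[
a=\ip{\chi_2}{\chi_3},\quad b=\ip{\chi_3}{\chi_1},\quad c=\ip{\chi_1}{\chi_2},\quad \Delta=\ip\psi{\psi'}.
\]
Let $x,y,z$ be the pairings $\ip{\chi_i}\psi$, and let $x',y',z'$ be the pairings $\ip{\chi_i}{\psi'}$. Write
\[
\bx=ax,\quad\by=by,\quad\bz=cz,\qquad [xy]=xy'-x'y,\quad\text{and so on.}
\]
The multiplicity space of $U_{k,l}$ becomes the space of polynomials in these ten variables that are cubic in each $\chi_i$ and are $\GL_2$-highest weight vectors of weight $(k,l)$. Products are preserved, and $P$ becomes an ideal stable under $\GL_2$ and under cyclic shifts of $1,2,3$. A Pfaffian, antisymmetrized within each group of letters, becomes a multihomogeneous component of the exponential of the sum of the pairings of its groups, taken in the order of the word.

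For the pair $1,2$, shape $(2r,0)$ gives $c^{3-r}(xy)^r$. Replacing $\psi$ by $\psi+\tau\chi_3$ turns $xy$ into $xy+\tau(\bx-\by)-\tau^2ab$. Taking coefficients of powers of $\tau$ shows that $P$ contains
\begin{equation}\label{eq:onecol}
\begin{gathered}
c^2ab,\qquad c^3,\qquad c^2(\bx-\by),\qquad c(\bx^2-4\bx\by+\by^2),\\
c^2xy,\qquad cxy(\bx-\by),\qquad xy(\bx^2-3\bx\by+\by^2).
\end{gathered}
\end{equation}
For each $f$ in this list, the polarization $x'f_x+y'f_y$ also lies in $P$. By Euler's formula,
\[
f^\sharp:=f_x[xz]+f_y[yz]\in\mm P .
\]
With $s=xy'$ and $t=-x'y$, shape $(2,2)$ gives
\[
c\bigl(s^2+4st+t^2+2c\Delta(s+t)+c^2\Delta^2/3\bigr).
\]
Polarizing $c(xy)^2$ gives $c(s^2-4st+t^2)$. Combining these with $c^3$ yields $c[xy](2[xy]+3c\Delta)\in P$. Replace $\psi'$ by $\psi'+\tau\chi_3$ and take the coefficient of $\tau$. This gives
\begin{equation}\label{eq:twocol}
c[xy](4\bx+4\by-3\bz)\in P+\langle\Delta\rangle .
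\end{equation}
Below we multiply these elements by powers of $z$ to reach degree three in $\chi_3$. Every relation is used together with its cyclic shifts.

\emph{Weight $(1,0)$.} The space is spanned by $abc\bz=z\cdot c^2ab$ and its shifts. The quotient is zero.

\emph{Weight $(3,0)$.} The space consists of the cubic forms in $\bx,\by,\bz$. The relations $\bz^3$, $\bz^2(\bx-\by)$ and $\bz(\bx^2-4\bx\by+\by^2)$ reduce each of them to a multiple of $\bx\by\bz$.

\emph{Weight $(2,1)$.} Multiples of $\Delta$ lie in $\mm P$ by the first case. The rest is spanned by the products of $\bx,\by,\bz$ with $\xi=bc[yz]$, $\eta=ca[zx]$, $\zeta=ab[xy]$. These satisfy $\bx\xi+\by\eta+\bz\zeta=0$. Applying $\sharp$ to the last two entries in the first row of~\eqref{eq:onecol} gives the relations
\[
\bz(\xi+\eta)=0,\qquad \bx\eta-\by\xi=2(\by\eta-\bx\xi).
\]
They express $\bx\eta+\by\zeta$ and its shifts through $\bx\xi$ and $\by\eta$. Hence they so express $\bx\eta,\by\zeta,\bz\xi$, and then all nine products. The quotient has dimension at most two.

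\emph{Weight $(4,1)$.} Multiples of $\Delta$ contribute at most one dimension, by the second case. Modulo them, the space is spanned by the products of quadratic forms in $\bx,\by,\bz$ with $\mu_1=x[yz]$, $\mu_2=y[zx]$, $\mu_3=z[xy]$, where $\sum\mu_i=0$. Applying $\sharp$ to the second row of~\eqref{eq:onecol}, and using~\eqref{eq:twocol}, gives
\begin{align*}
\bz^2(\mu_1-\mu_2)&=0,\\
\bz\bx(\mu_1-2\mu_2)-\by\bz(2\mu_1-\mu_2)&=0,\\
\bx^2(\mu_1-3\mu_2)-6\bx\by(\mu_1-\mu_2)+\by^2(3\mu_1-\mu_2)&=0,\\
\bz(4\bx+4\by-3\bz)\mu_3&=0.
\end{align*}
By the first relation, the quotient is spanned by
\[
p_3=\bz^2\mu_1,\qquad d_3=\bx\by(\mu_1-\mu_2),\qquad s_3=\bx\by(\mu_1+\mu_2)
\]
and their shifts. The other three relations read
\[
5(s_1+s_2)=d_2-d_1,\quad 6d_3=5(p_2-p_1),\quad s_1+s_2+d_2-d_1+3p_3=0 .
\]
The first two of these eliminate all $s_i$ and $d_i$, and the last then becomes $p_1+p_2+p_3=0$. So the quotient has dimension at most $1+2=3$.
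\end{proof}

\begin{proposition}\label{prop:count}
The minimal generators of $\calI(X_n)$ are counted by the table in Theorem~\ref{thm:ideal}.
\end{proposition}
\begin{proof}
We compute $\calI(X_n)/\mm\calI(X_n)$ one type at a time. By Proposition~\ref{prop:gen} it is spanned by $\calM(V)$ and by the spaces $G_{k,l}$ with $(k,l)\in\Sigma$, taken for each pair $i<j$ with $U=V':=\bigoplus_{p\ne i,j}V_p$. In degrees at most seven, $\mm\calI(X_n)$ agrees with $\mm P$. In degree seven it agrees with $P$. Both $i$ and $j$ are tall in every type occurring in $P_{ij}$.

\emph{At most one tall index.} The ideal $P$ has no such component. By Proposition~\ref{prop:dim}, the whole corresponding part of $\calM(V)$ survives.

\emph{Exactly two tall indices $i,j$.} If $|\lambda^i|>3$ or $|\lambda^j|>3$, no space $G_{k,l}$ contains this type, and the minors are redundant by Lemma~\ref{lem:minors}(a). Otherwise the type lies in $D_{\{i,j\}}(V')\otimes_T\bar T$, where $\bar T$ is $T$ modulo its diagonal blocks. This module is free over $\bar T$ on the ten spaces $G_{k,l}$. In the given type, $P$ coincides with $P_{ij}$, and hence with $D^\Sigma\otimes_T\bar T$. So the parts of this type in the six spaces $G_{k,l}$, $(k,l)\in\Sigma$, survive. By Proposition~\ref{prop:two}(c), the minors $V'_{7,1}$ and $V'_{5,3}$ are redundant. The minors $V'_{6,2}$ and $V'_{4,4}$ lie in the complementary free summand and inject into it by Proposition~\ref{prop:dim}. So their parts of this type survive as well.

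\emph{At least three tall indices.} By Lemma~\ref{lem:sub}, each generator of such a type is a sum of substitutions of elements of some $D_L(U)$ with $|L|=3$. These elements vanish on $(\calZ^+)^3\times W^{\dim U}$. Those coming from a space $G_{k,l}$ have degree one or three in $U$ and at most two columns, so they lie in copies of $U_{1,0}$, $U_{3,0}$ or $U_{2,1}$. For the minors, only copies of $U_{4,1}$ matter, by Lemma~\ref{lem:minors}(b). All are redundant by Lemma~\ref{lem:three}.

It remains to count. The $\GL_2$-character of $\Lambda(V_p\otimes\CC^2)$ is $g+h$. The term $g$ comes from the diagrams $\emptyset,(1),(11),(2),(21),(22)$, of dimensions $1,3,3,6,8,6$, and $h$ comes from the diagrams with three rows. Hence the part of $V'_{k,l}$ with no tall index has dimension $\{g^{n-2}\}_{k,l}$. Likewise the part of $V_{7,7}$ with at most one tall index has dimension $N$.
\end{proof}

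\subsection{The multidegree}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
By Propositions~\ref{prop:dim}, \ref{prop:gen} and~\ref{prop:count}, only~\eqref{eq:mdeg} remains. The domain $\tilde R=\CC[(\calZ^+)^n]^{\SO}$ is finite over $\CC[X_n]$, since $\SO$ has finite index in $\OO$. Its types with a tall index span a nonzero ideal $\mathfrak c$. This ideal lies in $\CC[X_n]$. Indeed, lift an element to $(\calB^0\oplus\calB^+)^{\otimes n}$ and add its reflection, which vanishes on $(\calZ^+)^n$; the sum is $\OO$-invariant. So the extension is birational, and the two rings have the same multidegree. In terms of the Hilbert series of $\tilde R$,
\[
\calC_n=\prod_{i<j}(x_i+x_j)^9\cdot\lim_{\epsilon\to0^+}\epsilon^{12n-15}\calH_{\tilde R}(e^{-\epsilon x_1},\dots,e^{-\epsilon x_n}).
\]

By Lemma~\ref{lem:one}, Weyl's character formula and the Cauchy identity, the graded $\SO$-character of $\CC[\calZ^+]$ is
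\[
\calH(q,z)=\sum_\sigma\prod_{a=1}^3(1-qz_a^{\sigma_a})^{-3}\prod_{a<b}(1-z_a^{-\sigma_a}z_b^{-\sigma_b})^{-1}.
\]
Here $\sigma$ runs over the four sign vectors with $\sigma_1\sigma_2\sigma_3=1$. This function is $O(z_a^2)$ as $z_a\to0$. As the character of a quotient of $\CC[W^3]$, it is also a Laurent polynomial divided by $\prod_a(1-qz_a)^3(1-q/z_a)^3$. For $q=e^{-\epsilon x}$ and $z_a=e^{\epsilon y_a}$, the function $\epsilon^{12}\calH$ tends to
\[
\sum_\sigma\prod_a(x-\sigma_ay_a)^{-3}\prod_{a<b}(\sigma_ay_a+\sigma_by_b)^{-1}=\frac{32x^3(x^3+y_1y_2y_3)}{\prod_a(x^2-y_a^2)^3}.
\]
To verify the numerator, note that it is a sextic form invariant under the Weyl group. Its sum with its reflection is $(2x)^6$, because $\calZ^+\cup\calZ^-$ is a reduced complete intersection of six quadrics. At $y_1=y_2=x$ only $\sigma=(1,1,1)$ contributes, giving $32x^5(x+y_3)$. These three properties determine it.

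The Molien--Weyl formula gives
\[
\calH_{\tilde R}(q_1,\dots,q_n)=\frac1{24}\oint_{|z_a|=1}\ \prod_{\text{roots }\gamma}(1-z^\gamma)\prod_{i=1}^n\calH(q_i,z)\prod_a\frac{dz_a}{2\pi\sqrt{-1}\,z_a}.
\]
At $z_a=0$ the integrand has order at least $2n-5>0$. So each circle can be shrunk to a loop around the points $q_i$, on which $y_a$ follows a fixed contour around the points $-x_i$. On these compact contours the limit $\epsilon\to0$ is uniform. The limiting integrand has degree $8-5n\le-7$ in each $y_a$, so the contours may then be opened to the imaginary axis. With $y=\sqrt{-1}\,\theta$, the required limit is
\[
\frac1{24(2\pi)^3}\int_{\mathbb R^3}\prod_{a<b}(\theta_a^2-\theta_b^2)^2\prod_{i=1}^n\frac{32x_i^3(x_i^3-\sqrt{-1}\,\theta_1\theta_2\theta_3)}{\prod_a(x_i^2+\theta_a^2)^3}\,d\theta .
\]
Expand in powers of $\theta_1\theta_2\theta_3$. Odd powers integrate to zero. For the power $2k$, expanding the squared Vandermonde determinant gives $6(2\pi)^3\det(M_{k+a+b})$. This yields~\eqref{eq:mdeg}.
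\end{proof}

\begin{remark}
The ring $\CC[X_n]$ is not Cohen--Macaulay. The ideal $\mathfrak c$ defines the image of $(\calZ^+\cap\calZ^-)^n$, which has dimension $11n-15$ and so codimension $n\ge3$. If $\CC[X_n]$ satisfied Serre's condition $S_2$, it would therefore equal $\tilde R$. But a general point of $(\calZ^+\cap\calZ^-)^n$ spans $W$, and its reflection has the same Gram matrix and opposite $6\times6$ determinants. For $n=3$ this corrects a side assertion in the proof of~\cite[Theorem~1]{DKLP}. That proof needs only unmixedness, which holds.
\end{remark}

\subsection{Independent scales}
We now embed systems of quadratic equations in the boundary of $Y_n$. A \emph{line} will mean a nonzero isotropic vector of $W$. Two lines \emph{meet} if they are orthogonal, and are \emph{skew} otherwise.

Let $\calU$ be a finite set of pairwise non-proportional lines, at least two of which meet. Choose a \emph{ratio} $r_{uw}=r_{wu}^{-1}\in\CC^*$ for each pair of distinct lines that meet. Consider the following system in unknowns $v_u\in u^\perp/\CC u$, $u\in\calU$:
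\begin{equation}\label{eq:system}
\ip{v_u}{v_u}=0,\qquad \ip{v_u}w=r_{uw}\ip u{v_w}\quad\text{whenever $u\ne w$ meet.}
\end{equation}
Call a solution \emph{regular} if all the pairings $\ip{v_u}w$ in~\eqref{eq:system} are nonzero.

Add three general cameras $A_1,A_2,A_3$ as in~\eqref{eq:gram}. With $E_{pq}$ the $3\times3$ matrix units, define a tuple $F(r)$ on $n=3+|\calU|$ views by
\begin{gather*}
F_{ij}=A_i^TQA_j,\qquad F_{iu}=(A_i^TQu\mid0\mid0),\\
F_{uw}=\begin{cases}E_{11}&\text{if $u,w$ are skew,}\\E_{12}+r_{uw}E_{21}&\text{if $u,w$ meet.}\end{cases}
\end{gather*}

\begin{lemma}\label{lem:limit}
If~\eqref{eq:system} has a regular solution, then $F(r)\in Y_n$. If $F(r)\in Y_n$, then~\eqref{eq:system} has a nonzero solution.
\end{lemma}
\begin{proof}
Given a regular solution, lift each $v_u$ to $u^\perp$ and put $A_u=(u\mid tv_u\mid0)$. This lies in $\calZ^+$, because an isotropic plane is contained in a member of each family. For $t\neq0$ we obtain points of $X_n$ with all blocks $F_{ij}$ nonzero. Their classes tend to $F(r)$ as $t\to0$.

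Conversely, let $F(r)\in Y_n$. The Zariski and Euclidean closures of a constructible set agree, so $F(r)$ is the limit of the classes given by a sequence $A^{(\nu)}\in(\calZ^+)^n$. We pass to subsequences freely. Rescale the first three cameras so that their three matrices converge to the $F_{ij}$ themselves. Six columns of $(A_1\mid A_2\mid A_3)$ form a basis of $W$. On bases, the Gram map is a submersion whose fibers are the $\OO$-orbits. After applying elements of $\OO$ we may thus assume that these six columns converge, and then $A_i^{(\nu)}\to A_i$ for $i\le3$.

Rescale $A_u^{(\nu)}$ so that it has a nonzero limit $\bar A_u$. Each $A_i^TQ\bar A_u$ is a multiple of $F_{iu}$, possibly zero. The last two columns of $\bar A_u$ are then orthogonal to $W$, so they vanish. The first column lies in $\im A_i+\CC u$, and so is orthogonal to $\im A_i\cap u^\perp$. This space consists of the lines joining $c_i$ to the points of $u$. For three general centers these spaces span $u^\perp$. After a further rescaling, $A_u^{(\nu)}\to(u\mid0\mid0)$.

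Subtract a multiple of the first column of $A_u^{(\nu)}$ from the second, so that the second column $v_u^{(\nu)}$ lies in a fixed complement of $\CC u$. These operations tend to the identity, so the projective limits do not change. Some $F_{uw}$ has a nonzero $(1,2)$ entry, so $\epsilon_\nu=\max_u\|v_u^{(\nu)}\|$ is nonzero for large $\nu$. Put $v_u=\lim v_u^{(\nu)}/\epsilon_\nu$. Each $v_u$ is isotropic and orthogonal to $u$, and some $v_u$ is nonzero modulo $u$. When $u,w$ meet, the quotient of the $(2,1)$ entry of $F_{uw}^{(\nu)}$ by its $(1,2)$ entry tends to $r_{uw}$. This gives the linear equations in~\eqref{eq:system}.
\end{proof}

We will repeatedly use the following observation. Three pairwise skew lines span a nondegenerate $3$-space $\Pi$. For a line $w\in\Pi$, the space $(\Pi\cap w^\perp)/\CC w$ is one-dimensional and not isotropic. If a line $u$ meets all three lines, then $u^\perp/\CC u=\Pi\oplus\CC e$ for a unit vector $e\perp\Pi$. Prescribing the pairings of $v_u$ with the three lines fixes its component $\pi\in\Pi$, and isotropy gives
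\begin{equation}\label{eq:double}
v_u=\pi\pm\sqrt{-\ip\pi\pi}\;e .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $m=n-17$. We construct $m+14$ lines and fix all ratios but one.

\emph{Step 1: a rigid base.} Write $W=W'\oplus W''$ as an orthogonal sum of nondegenerate $3$-spaces. Choose $a(s)\in W'$ and $b(s)\in W''$, quadratic in $s$, with
\[
\ip{a(s)}{a(t)}=\ip{b(s)}{b(t)}=(s-t)^2 .
\]
These are the two rulings of a quadric surface. Start with the twelve lines $a(s),b(t)$ for $s,t\in\{1,\dots,6\}$. Put $\sigma=(0,0,0,0,0,7)$ and $\tau=(0,0,0,7,7,7)$, and choose the ratios so that
\[
v^0_{a(s)}=b(\sigma_s),\qquad v^0_{b(t)}=a(\tau_t)
\]
is a regular solution. We claim that every solution is $\lambda v^0$ for some $\lambda\in\CC$. The linear equations say that
\[
\lambda_{st}:=\frac{\ip{v_{a(s)}}{b(t)}}{(t-\sigma_s)^2}=\frac{\ip{v_{b(t)}}{a(s)}}{(s-\tau_t)^2}.
\]
For $\kappa\in\{0,7\}$, let $L_\kappa\subset\CC^5$ consist of the vectors $(q(s)/(s-\kappa)^2)_{s=1}^5$ with $\deg q\le2$. Then $L_0\cap L_7$ consists of the constant vectors, since an equation $q(s)(s-7)^2=\tilde q(s)s^2$ that holds at five points holds identically.

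The vector $(\ip{v_{a(s)}}{b(t)})_{s=1}^5$ is quadratic in $t$. It lies in $L_0$ for three values of $t$ and in $L_7$ for three others, so it always lies in both. Thus $\lambda_{st}=\lambda_t$ for $s\le5$. The same holds for $s=6$, because $\ip{v_{b(t)}}{a(s)}$ is quadratic in $s$. Now $\lambda_tt^2$ and $\lambda_t(t-7)^2$ both agree with quadratics at six points, so $\lambda_t$ is a constant $\lambda$. The component of $v_{a(s)}$ in $W''$ is therefore the isotropic vector $\lambda b(\sigma_s)$, and~\eqref{eq:double} gives $v_{a(s)}=\lambda v^0_{a(s)}$. The lines $b(t)$ are treated alike.

\emph{Step 2: a doubling chain.} Let $\{\ell_k,\ell_k'\}$ be $\{a(1),a(2)\}$ for odd $k$ and $\{a(3),a(4)\}$ for even $k$. Choose unit vectors $e'\in W'$ orthogonal to $a(3),a(4)$ and $e''\in W''$ orthogonal to $b(1),b(2)$. The line $u_0=e'+\sqrt{-1}\,e''$ meets exactly these four lines of the two rulings, and they form a basis of $u_0^\perp/\CC u_0$. Choose a general isotropic $v^0_{u_0}$, and choose the four new ratios so that $v^0$ remains a solution. Every solution then has $v_{u_0}=\lambda v^0_{u_0}$.

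We add lines $u_1,\dots,u_{m-1}$, maintaining two properties after $u_k$ is added.
\begin{enumerate}
\item[(i)] The line $u_k$ meets $\ell_k,\ell_k'$ and is skew to $\ell_{k+1},\ell'_{k+1}$. The space $\Pi_k=\spn(u_k,\ell_{k+1},\ell'_{k+1})$ contains no other line chosen so far.
\item[(ii)] The only solution with $\lambda=0$ is zero. There are exactly $2^k$ solutions with $\lambda=1$. They are regular and have distinct values of $v_{u_k}$.
\end{enumerate}
Both hold for $k=0$. Given them for $k$, let $u_{k+1}$ be a general line in $\Pi_k^\perp$. Such lines form an irreducible cone spanning $\Pi_k^\perp$. So $u_{k+1}$ pairs nontrivially with any finitely many prescribed vectors outside $\Pi_k$. This has three consequences.
\begin{itemize}
\item Among the earlier lines, $u_{k+1}$ meets only $u_k,\ell_{k+1},\ell'_{k+1}$.
\item If $w$ is one of these three, then $\ip{u_{k+1}}{v_w}\ne0$ in each of the $2^k$ solutions. Indeed $v_w$ is nonzero and isotropic, so it is not in $(\Pi_k\cap w^\perp)/\CC w$.
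\item The $2^k$ numbers $\ip{u_{k+1}}{v_{u_k}}$ are distinct. Indeed, the difference of two values of $v_{u_k}$ is orthogonal to $\ell_k,\ell_k'$ and nonzero modulo $u_k$. It is not in $\Pi_k$, because the matrix $\left(\begin{smallmatrix}4&9\\1&4\end{smallmatrix}\right)$ of pairings between $a(1),a(2)$ and $a(3),a(4)$ is invertible.
\end{itemize}
Suppose that, for general $u_{k+1}$, an earlier line $w\ne\ell_{k+2},\ell'_{k+2}$ lay in $\Pi_{k+1}$. The plane spanned by $\ell_{k+2},\ell'_{k+2}$ contains no further line, so $u_{k+1}\in\spn(w,\ell_{k+2},\ell'_{k+2})$. This span would then be $\Pi_k^\perp$, which is impossible since $\ell_{k+2}$ is skew to $\ell_{k+1}$. This proves (i) for $k+1$. Choose the three new ratios generally. Then $\ip\pi\pi\ne0$ in~\eqref{eq:double} for each of the $2^k$ solutions, so each extends in two ways. If $\lambda=0$ then $\pi=0$. This proves (ii) for $k+1$.

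\emph{Step 3: closing the chain.} Choose a general line $u_m\in\Pi_{m-1}^\perp$, so that the three consequences above hold for it. No $b(t)$ with $t\in\PP^1$ lies in $\Pi_{m-1}$, because the orthogonal complement of $\ell_m,\ell'_m$ in $\Pi_{m-1}$ is not isotropic. So we may assume that the roots of the quadratic $\ip{u_m}{b(t)}$ avoid any given finite subset of $\PP^1$. Each of $u_0,\dots,u_{m-1}$ meets at most two lines $b(t)$. Hence $u_m$ meets a line $b^*=b(t^*)$, with $t^*\in\CC\setminus\{0,\dots,7\}$, that is skew to $u_0,\dots,u_{m-1}$.

Add $u_m$ and $b^*$ to $\calU$. Put $v^0_{b^*}=a(0)$, and let $v^0_{u_m}$ be a general isotropic vector. We have $\ip{u_m}{a(0)}\ne0$, since $\ell_m,\ell'_m$ are the only lines $a(s)$ that meet $u_m$. Choose the ratios between $b^*$ and $a(1),\dots,a(6)$, and between $u_m$ and $\ell_m,\ell'_m,b^*$, so that $v^0$ satisfies the corresponding equations. One ratio $\rho$ remains, with the equation
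\begin{equation}\label{eq:last}
\ip{v_{u_m}}{u_{m-1}}=\rho\,\ip{u_m}{v_{u_{m-1}}}.
\end{equation}

In any solution, \eqref{eq:double} gives $v_{b^*}=\lambda a(0)$. The orthogonal complement of $\ell_m,\ell'_m,b^*$ in $u_m^\perp/\CC u_m$ is $\CC b^*$, so $v_{u_m}=\lambda v^0_{u_m}+\gamma b^*$ for some $\gamma$. If $\lambda=0$, then~\eqref{eq:last} forces $\gamma=0$, and the solution is zero. If $\lambda=1$, isotropy forces $\gamma=0$. The left side of~\eqref{eq:last} is then a nonzero constant, while $\ip{u_m}{v_{u_{m-1}}}$ takes $2^{m-1}$ distinct nonzero values. So a nonzero solution exists for exactly $2^{m-1}$ values of $\rho$, and it is then regular.

Write $F(\rho)$ for the resulting tuple. By Lemma~\ref{lem:limit}, it lies in $Y_n$ for exactly $2^{n-18}$ values of $\rho\in\CC^*$. Fix a general $\rho_0$. Any set of equations for $Y_n$ contains some $f$ with $f(F(\rho_0))\ne0$. Then $f(F(\rho))$ is a nonzero polynomial in $\rho$ with at least $2^{n-18}$ roots. Since $\rho$ is a single entry of a single matrix, the degree bound follows.

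\emph{Step 4: the views that occur in $f$.} Delete one line $u_k$, where $0\le k\le m$. We show that the remaining system has a regular solution at $\rho_0$. Use $v^0$ on the twelve base lines and on $b^*$, and use Step~2 on $u_0,\dots,u_{k-1}$. If $k<m$, put $v_{u_m}=v^0_{u_m}$. Then solve for $v_{u_l}$ in the order $l=m-1,\dots,k+1$, applying~\eqref{eq:double} to the pairwise skew lines $u_{l+1},\ell_l,\ell_l'$.

Regularity can fail only if $\ip{v_{u_l}}{u_{l-1}}=0$ for one of these $l$. In that case, \eqref{eq:double} applied forwards along the chain confines $v_{u_l},\dots,v_{u_{m-1}}$ to finite sets that do not depend on $\rho$. Equation~\eqref{eq:last} then leaves only finitely many values of $\rho$, and $\rho_0$ avoids them.

By Lemma~\ref{lem:limit}, deleting the view $u_k$ from $F(\rho_0)$ gives a point of $Y_{n-1}$, which is the projection of $Y_n$. So every equation of $Y_n$ that omits this view vanishes at $F(\rho_0)$. Hence $f$ involves all $m+1=n-16$ views $u_0,\dots,u_m$.
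\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:lower} says nothing about small $n$.

\begin{problem}
Find generators of $\calI(Y_4)$. What is the least $n$ for which equations in four views fail to cut out $Y_n$?
\end{problem}

The tuples $F(\rho)$ contain many matrices of rank one.

\begin{problem}
On the open set where every $F_{ij}$ has rank two, is $Y_n$ cut out by equations in a bounded number of views?
\end{problem}

Our arguments rely on the action of $\GL_3$ on each image, which calibration destroys.

\begin{problem}
Is the ideal of consistently scaled essential matrices of $n$ cameras generated in degrees bounded independently of $n$?
\end{problem}

\end{document}
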